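\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amsthm,amssymb}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}
\newcommand{\abs}[1]{\left\vert#1\right\vert}
\newcommand{\set}[1]{\left\{#1\right\}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\VG}{VG}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\spn}{span}
\begin{document}

\title[Cohomological Rigidity \& the V.G. Ring]{Cohomological Rigidity and the Varchenko-Gelfand Ring}
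\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
If $\A$ is a central real hyperplane arrangement, the cohomology ring of the complement of $\A\otimes\R^3$ is the graded Varchenko-Gelfand ring of $\A$. We solve the isomorphism problem for these rings: two of them are isomorphic exactly when the oriented matroids differ by one explicit move, a partial Cremona transformation. As a consequence, the ring determines the intersection lattice, the filtered Varchenko-Gelfand ring, and the homotopy type of the complement of $\A\otimes\R^k$ for every $k$. In particular it determines the fundamental group of the complexified complement, which the cohomology ring of the complexified complement does not.
\end{abstract}
\maketitle

\section{Introduction}

\begin{defn}
Let $V$ be a real vector space of dimension $r$. By an arrangement we mean a collection $\A=\set{H_e}_{e\in E}$ of $n$ distinct linear hyperplanes in $V$ whose intersection is zero, with a chosen linear form $\alpha_e$ defining each $H_e$. For $k\geq 1$, put
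\[ M_k(\A)=V^k\setminus\bigcup_{e\in E}H_e^k. \]
\end{defn}

Thus $M_1(\A)$ is the union of the chambers and $M_2(\A)$ is the complexified complement. For the braid arrangement, $M_k(\A)$ is a configuration space of points in $\R^k$ modulo translation.

Fix a field $\K$ of characteristic other than $2$, for example $\Q$. Let $\Ch(\A)$ be the set of chambers, and let $s_e:\Ch(\A)\to\set{\pm1}$ be the sign of $\alpha_e$. We identify a chamber with its sign vector. The subset $\Ch(\A)\subseteq\set{\pm1}^E$ is then one way to record the oriented matroid of $\A$, and two oriented matroids are isomorphic if they agree after permuting coordinates and changing signs. The Varchenko-Gelfand ring $\VG(\A)$ consists of the $\K$-valued functions on $\Ch(\A)$. It is filtered by the spaces $P^d$ of polynomials of degree at most $d$ in the $s_e$, or equivalently in the Heaviside functions $(1+s_e)/2$.

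For $S\subseteq E$, write $s_S=\prod_{e\in S}s_e$. A signed circuit is a minimal dependent set $C\subseteq E$ together with signs $\varepsilon_e$ such that a positive combination of the forms $\varepsilon_e\alpha_e$, $e\in C$, is zero. Given an ordering of $E$, a set is called NBC if it contains no set of the form $C\setminus\min C$ with $C$ a circuit.

\begin{prop}\label{pres}\cite{VG,Co,Mo,DPW}
The ring $\gr\VG(\A)$ is the quotient of $\K[s_e\mid e\in E]$ by the following relations:
\[\begin{array}{l l}
(1) & s_e^2 \quad\text{for } e\in E,\\[2mm]
(2) & \displaystyle\partial_C=\sum_{e\in C}\varepsilon_e\, s_{C\setminus e}\quad\text{for each signed circuit } (C,\varepsilon).
\end{array}\]
For any ordering of $E$, the monomials $s_S$ with $S$ an NBC set form a basis. With degrees doubled, this ring is isomorphic to $H^*(M_3(\A);\K)$.
\end{prop}

The last statement is Moseley's theorem \cite{Mo}, extended to arbitrary coefficients in \cite{DPW}. It leads one to ask how much of the arrangement this ring remembers. For the Orlik-Solomon algebra $H^*(M_2(\A))$ the answer is disappointing. That algebra determines neither the intersection lattice \cite{Fa} nor the fundamental group of $M_2(\A)$; see \cite{Ry} for complex arrangements and \cite{AGV} for real ones.

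Yagi and Yoshinaga conjectured that $\gr\VG(\A)$ determines the oriented matroid, and proved this when no three hyperplanes meet in codimension two \cite{YY}. Liu then found that even the filtered ring is invariant under a Cremona transformation \cite{Li}, so the conjecture cannot hold as stated. In this paper we find every isomorphic pair. The move that we need is more general than a Cremona transformation.

\begin{defn}\label{reversal}
Suppose that $E=E_0\sqcup N$, and that for each $e\in N$ we are given an expression
\[ \alpha_e=\lambda_e a_e-\mu_e b_e,\qquad \lambda_e,\mu_e>0,\qquad a_e,b_e\in\set{\pm\alpha_v\mid v\in E_0}. \]
For $w\in\R_{>0}^{E_0}$, write $w(\pm\alpha_v)=w_v$. Let $\A_w$ be the list of forms in which $\alpha_v$ is kept for $v\in E_0$, and $\alpha_e$ is replaced for $e\in N$ by
\[ \lambda_e w(a_e)\,a_e-\mu_e w(b_e)\,b_e. \]
These data are \textbf{admissible} if the matroid of $\A_w$ does not depend on $w$. In that case, the arrangement $\A^\dagger$ obtained from $\A$ by interchanging $\lambda_e$ and $\mu_e$ for every $e\in N$ is called a \textbf{reversal} of $\A$. We allow $N=\varnothing$.
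\end{defn}

\begin{thm}\label{main}
For arrangements $\A$ and $\B$, the following are equivalent.
\begin{itemize}
\item[(a)] $H^*(M_3(\A);\K)$ and $H^*(M_3(\B);\K)$ are isomorphic as graded $\K$-algebras.
\item[(b)] $\VG(\A)$ and $\VG(\B)$ are isomorphic as filtered $\K$-algebras.
\item[(c)] The oriented matroid of $\B$ is isomorphic to that of a reversal of $\A$.
\item[(d)] $M_k(\A)\times\R^n$ and $M_k(\B)\times\R^n$ are homeomorphic for every $k\geq1$.
\item[(e)] $M_3(\A)$ and $M_3(\B)$ are homotopy equivalent.
\end{itemize}
\end{thm}

A \textbf{polygon} in $\A$ is a cyclic sequence of at least three linearly independent hyperplanes such that the intersection of any two consecutive ones lies on a third hyperplane of $\A$.

\begin{cor}\label{maincor}
Suppose that $\gr\VG(\A)\cong\gr\VG(\B)$ as graded $\K$-algebras.
\begin{itemize}
\item[(a)] The intersection lattices of $\A$ and $\B$ are isomorphic.
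\item[(b)] The complexified complements of $\A$ and $\B$ are homotopy equivalent. In particular they have the same fundamental group, and one is aspherical if and only if the other is.
\item[(c)] If $\A$ has no polygon, then $\A$ and $\B$ have isomorphic oriented matroids.
\end{itemize}
\end{cor}

\begin{rem}
When the forms indexed by $E_0$ are a basis of $V^*$, all data are admissible, and $\A^\dagger$ is the image of $\A$ under the map that inverts each coordinate. This is the Cremona transformation of \cite{Li}; see \cite{SW} for its counterpart on Bergman fans. In general the map is not available, since the forms indexed by $E_0$ are dependent. Example \ref{ten} shows that the extra generality is needed. The passage from $\A$ to $\A_w$ is modeled on switching in gain graphs \cite{Za}.
\end{rem}

\begin{rem}
For $\K=\Q$, the Rees algebra of $\VG(\A)$ is the $S^1$-equivariant cohomology ring of $M_3(\A)$ \cite{Mo}. The implication from (a) to (b) therefore says that the ordinary cohomology ring of this space determines the equivariant one.
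\end{rem}

The proof first lifts a graded isomorphism to a bijection of chambers. We then show that such a bijection can only rearrange the sectors around certain codimension two flats, and that the rearrangement amounts to a reversal. Our starting point is the idea, due to Yagi and Yoshinaga, of studying the two-valued functions in $P^1$. The lifting step also holds for oriented matroids, as we explain in Section \ref{oms}.

\section{Lifting Isomorphisms}\label{lifting}

Let $U_\A\subseteq\VG(\A)$ be the span of the $s_e$. These functions are linearly independent, since each $H_e$ is the only hyperplane separating some pair of chambers. Every element of $U_\A$ is odd with respect to the antipodal map, so $P^1=\K\oplus U_\A$, and we identify $U_\A$ with the degree one part of $\gr\VG(\A)$. Separating a polynomial into its even and odd parts shows that
\begin{equation}\label{parity}
f\in P^d\ \text{ and }\ f(-c)=(-1)^{d+1}f(c)\text{ for all chambers } c\quad\Longrightarrow\quad f\in P^{d-1}.
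\end{equation}

\begin{lemma}\label{ann}
Let $C=\set{1,\ldots,\ell}$ be a circuit with signs $\varepsilon_i$. The following hold in $\gr\VG(\A)$.
\begin{itemize}
\item[(a)] The monomial $s_{C\setminus\set{1,2}}$ is not in the ideal generated by $s_1$ and $s_2$.
\item[(b)] No nonzero homogeneous element of degree at most $\ell-3$ is annihilated by all of the elements $\varepsilon_is_i-\varepsilon_1s_1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $F$ be the flat spanned by $C\setminus\set{1,2}$. It contains neither $1$ nor $2$. No circuit has exactly one element outside $F$, so setting $s_e=0$ for $e\notin F$ defines a homomorphism onto the graded ring of the subarrangement indexed by $F$. This map kills $s_1$ and $s_2$. It does not kill $s_{C\setminus\set{1,2}}$, because an independent set is NBC for an ordering in which it comes first. This proves (a).

For (b), order $E$ so that it begins with $1<2<\cdots<\ell$, and order monomials lexicographically, with later elements giving larger variables. The leading monomial of $\partial_{C'}$ is $s_{C'\setminus\min C'}$ for each circuit $C'$. Since the NBC monomials form a basis of the quotient, a polynomial whose leading monomial is NBC is nonzero in the quotient.

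Write a nonzero element $g$ of degree at most $\ell-3$ in the NBC basis, with leading monomial $s_S$. Let $i$ be the least element of $E$ outside the flat spanned by $S\cup\set1$. This flat has rank at most $\ell-2$ and $C$ has rank $\ell-1$, so $i\in C\setminus\set1$. We claim that $S\cup\set i$ is NBC. If it contained $C'\setminus\min C'$, then that set would contain $i$, and $\min C'<i$. Every element of $C'\setminus i$ would then lie in the flat, and hence so would $i$. The product $(\varepsilon_is_i-\varepsilon_1s_1)g$ thus has the NBC leading monomial $s_is_S$, and is nonzero.
\end{proof}

\begin{thm}\label{lift}
If $\gr\VG(\A)\cong\gr\VG(\B)$ as graded algebras, then there is a bijection $\Ch(\B)\to\Ch(\A)$ under which $U_\A$ pulls back to $U_\B$. In particular, the filtered rings are isomorphic.
\end{thm}

\begin{proof}
Let $\varphi$ be a graded isomorphism, and regard $\varphi(s_e)\in U_\B$ as a function on $\Ch(\B)$. Its square is an even element of $P^1$, hence a constant. Therefore $\varphi(s_e)=d_ey_e$, where $d_e\in\K^\times$ and $y_e\in U_\B$ takes the values $\pm1$.

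We first show that $d_e^2$ is constant on each circuit $C=\set{1,\ldots,\ell}$. Put $\kappa_i=\varepsilon_i/d_i$, and consider the function
\[ g=\sum_{i\in C}\kappa_i\,y_{C\setminus i}=y_C\sum_{i\in C}\kappa_iy_i. \]
Since $\varphi(\partial_C)=0$, we have $g\in P^{\ell-2}$, and then $g\in P^{\ell-3}$ by \eqref{parity}. Using $y_i^2=1$, we compute
\[ g\cdot(\kappa_2y_1-\kappa_1y_2)=(\kappa_2^2-\kappa_1^2)\,y_{C\setminus\set{1,2}}+\sum_{j\geq3}\kappa_j\left(\kappa_2\,y_{C\setminus\set{1,j}}-\kappa_1\,y_{C\setminus\set{2,j}}\right). \]
Read this identity in $P^{\ell-2}/P^{\ell-3}$. It shows that $(\kappa_2^2-\kappa_1^2)y_{C\setminus\set{1,2}}$ lies in the ideal generated by $y_1$ and $y_2$. Applying $\varphi^{-1}$ and Lemma \ref{ann}(a) gives $\kappa_1^2=\kappa_2^2$. Since $C$ was numbered arbitrarily, $d_e^2$ is constant on $C$.

After changing the signs of some $y_e$, we may assume that $d_e$ is constant on each connected component of the matroid. Rescaling the generators by a constant on each component is an automorphism of $\gr\VG(\A)$, so we may assume that every $d_e$ is $1$.

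Now consider the function
\[ f=\frac12\left(\prod_{i\in C}(\varepsilon_iy_i+1)-\prod_{i\in C}(\varepsilon_iy_i-1)\right). \]
It is nonzero exactly where all of the $\varepsilon_iy_i$ are equal. When we expand it, the terms of degree $\ell-1$ sum to $\pm g$ and the others have degree at most $\ell-3$, so $f\in P^{\ell-3}$. The function $f$ is annihilated by every $\varepsilon_iy_i-\varepsilon_1y_1$, and so is its leading term in $\gr\VG(\B)$. By Lemma \ref{ann}(b), $f=0$.

We have shown that no sign vector $(y_e(c))_{e\in E}$, $c\in\Ch(\B)$, agrees with a signed circuit of $\A$. Each of them is therefore a chamber of $\A$. The resulting map $\Ch(\B)\to\Ch(\A)$ is injective because the $y_e$ span $U_\B$. It is bijective because the two rings have the same dimension.
\end{proof}

\section{Reversals}\label{reversals}

In this section we fix data as in Definition \ref{reversal}, not yet assumed admissible. We regard $N$ as the edge set of a graph with vertex set $E_0$. An \textbf{arc} is a pair $(a,b)$ equal to $\pm(a_e,b_e)$ or $\pm(b_e,a_e)$ for some $e\in N$. In each case one of $\pm\alpha_e$ has the form $\lambda a-\mu b$ with $\lambda,\mu>0$, and the reversal replaces it by $\mu a-\lambda b$.

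\begin{defn}
A \textbf{mixed cycle} consists of arcs $(a_i,b_i)$, indexed by $i\in\Z/m$ with $m\geq1$, and a set $Q\subseteq\set{\pm\alpha_v\mid v\in E_0}$, such that $a_1,\ldots,a_m$ and the elements of $Q$ are linearly independent, and
\[ b_i=\nu_ia_{i+1}+q_i\qquad\text{with }\nu_i>0\text{ and }q_i\in\spn Q, \]
where not all $q_i$ are zero.
\end{defn}

The existence of a mixed cycle depends only on the arcs and on the oriented matroid of $E_0$. Let $\omega_Q$ denote the wedge product of the elements of $Q$. Whenever $b_i\equiv\nu_ia_{i+1}$ modulo $\spn Q$, we have
\begin{equation}\label{binomial}
\bigwedge_i(\lambda_ia_i-\mu_ib_i)\wedge\omega_Q=\Big(\prod_i\lambda_i-\prod_i\mu_i\nu_i\Big)\,a_1\wedge\cdots\wedge a_m\wedge\omega_Q.
\end{equation}

\begin{prop}\label{admissible}
The data are admissible if and only if there is no mixed cycle. In that case the oriented matroids of $\A_w$ and of $\A^\dagger_w$ do not depend on $w$, and $\A$ and $\A^\dagger$ have the same matroid.
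\end{prop}

\begin{proof}
Suppose that there is a mixed cycle, with $q_j\neq0$. Then $b_j$ is not proportional to any $a_i$. For $\A_w$, the scalar in \eqref{binomial} becomes $\prod\lambda_iw(a_i)-\prod\mu_i\nu_iw(b_i)$, which changes sign as $w(b_j)$ goes from $0$ to $\infty$. Hence the matroid depends on $w$.

Now suppose that there is no mixed cycle. Consider the determinant of an $r$-tuple of forms of $\A_w$. We show that its sign is independent of $w$, and that it vanishes if and only if the corresponding determinant for $\A_w^\dagger$ does. Since $\A^\dagger$ has the same arcs as $\A$, this is all that we need. Let $S$ be the set of edges in the tuple, which we may assume has distinct entries.

\emph{Case 1: $S$ is a forest.} Expand the determinant by choosing one endpoint of each edge. The signs of the terms do not depend on $w$, and are the same for $\A$ and $\A^\dagger$. It is enough to show that all nonzero terms have the same sign, and we do so by induction on $m=\abs S$. Two nonzero terms that choose the same endpoint of some edge have the same sign, by the inductive hypothesis. So if two terms have opposite signs, they make opposite choices on every edge, and all other terms are zero.

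Name the arcs $(a_i,b_i)$ so that these two terms choose all of the $a_i$ and all of the $b_i$. Let $Q$ be the set of remaining entries of the tuple. The $a_i$ and $Q$ form a basis, so we may write $b_i\equiv\sum_j\Gamma_{ij}a_j$ modulo $\spn Q$. Then $\det\Gamma\neq0$, and all other nonempty principal minors of $\Gamma$ vanish. A shortest cycle in the directed graph of nonzero entries of $\Gamma$ has no chords, so it gives a nonzero principal minor. It must therefore have length $m$, and $\Gamma$ has no other nonzero entries. After renumbering, $b_i\equiv\nu_ia_{i+1}$.

By \eqref{binomial}, the two terms have opposite signs only if $\prod\nu_i>0$. Replacing some pairs $(a_i,b_i)$ by their negatives, we can then make every $\nu_i$ positive. The differences $b_i-\nu_ia_{i+1}$ are not all zero, since $S$ is a forest. This is a mixed cycle, which is a contradiction.

\emph{Case 2: $S$ contains a cycle.} Let the cycle have vertices $v_1,\ldots,v_m$, where $m\geq2$, and write its edges in $\A$ as $\xi_i\alpha_{v_i}+\eta_i\alpha_{v_{i+1}}$. Their wedge product in $\A_w$ is
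\begin{equation}\label{cycle}
\Big(\prod_i\xi_i-(-1)^m\prod_i\eta_i\Big)\Big(\prod_iw_{v_i}\Big)\,\alpha_{v_1}\wedge\cdots\wedge\alpha_{v_m}.
\end{equation}
The first factor is independent of $w$. The reversal interchanges $\abs{\xi_i}$ and $\abs{\eta_i}$ and keeps their signs, so this factor vanishes for $\A$ if and only if it vanishes for $\A^\dagger$. We replace the edges of the cycle by its vertices and conclude by induction on $\abs S$.
\end{proof}

We next compare the chambers. If $a=\pm\alpha_v$, let $s_a=\pm s_v$. Define an involution $\rho$ of $\set{\pm1}^E$ by keeping the coordinates in $E_0$ and replacing $s_e$ by $-s_{a_e}s_{b_e}s_e$ for $e\in N$. On $\Ch(\A)$ we have
\begin{equation}\label{linear}
-s_{a_e}s_{b_e}s_e=s_{a_e}-s_{b_e}-s_e,
\end{equation}
since $s_e=s_{a_e}$ wherever $s_{a_e}=-s_{b_e}$. The following lemma is standard; compare \cite{BZ}.

\begin{lemma}\label{pl}
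Two arrangements with the same oriented matroid have homeomorphic spaces $M_k$. For a continuous family of arrangements with constant oriented matroid, the homeomorphisms trivialize the family.
\end{lemma}

\begin{proof}
To each nonzero face of an arrangement, assign the sum of the unit vectors on its extreme rays. Chains of faces then span simplicial cones that subdivide $V$. Matching the chosen vectors and extending linearly on each cone gives a homeomorphism $h$ that carries each hyperplane to its counterpart. Both $h$ and its inverse vary continuously in a family. Now take $h\times\cdots\times h$.
\end{proof}

\begin{prop}\label{invariance}
If the data are admissible, then $\Ch(\A^\dagger)=\rho(\Ch(\A))$, the filtered rings $\VG(\A)$ and $\VG(\A^\dagger)$ are isomorphic, and
\[ M_k(\A)\times\R^{E_0}\cong M_k(\A^\dagger)\times\R^{E_0}\qquad\text{for all } k. \]
\end{prop}

\begin{proof}
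Let
\[ Z_k(\A)=\set{(x,w)\in V^k\times\R_{>0}^{E_0}\mid x\in M_k(\A_w)}. \]
By Proposition \ref{admissible} and Lemma \ref{pl}, $Z_k(\A)$ is homeomorphic to $M_k(\A)\times\R^{E_0}$, and likewise for $\A^\dagger$. Given $(x,w)\in Z_k(\A)$, put
\[ w_v^*=\frac{1}{w_v\abs{\alpha_v(x)}^2}, \]
where $\alpha_v(x)\in\R^k$. For $a=\pm\alpha_v$, write $x_a=w(a)a(x)$. Then $w^*(a)a(x)=x_a/\abs{x_a}^2$, and
\[ \lambda x_a=\mu x_b\quad\Longleftrightarrow\quad\mu\frac{x_a}{\abs{x_a}^2}=\lambda\frac{x_b}{\abs{x_b}^2}. \]
Hence $(x,w)\mapsto(x,w^*)$ is a homeomorphism $Z_k(\A)\to Z_k(\A^\dagger)$, whose inverse is given by the same formula.

When $k=1$, we have $\mu/x_a-\lambda/x_b=-(\lambda x_a-\mu x_b)/(x_ax_b)$, so this homeomorphism acts on sign vectors by $\rho$. As the chambers of $\A_w$ and $\A_w^\dagger$ do not depend on $w$, we get $\Ch(\A^\dagger)=\rho(\Ch(\A))$. By \eqref{linear}, $\rho$ pulls $U_{\A^\dagger}$ back to $U_\A$, so it induces a filtered isomorphism.
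\end{proof}

\section{Common Lines}\label{lines}

A \textbf{line} of $\A$ is a flat $L\subseteq E$ of rank two. It is \textbf{long} if $\abs L\geq3$. The hyperplanes indexed by $L$ cut $V$ into $2\abs L$ \textbf{sectors}, which are cyclically ordered. The span $U_L$ of $\set{s_e\mid e\in L}$ is the space of all odd functions of the sector. A \textbf{sign function} is an element of $U_\A$ with values $\pm1$. The support of an element of $U_\A$ is the set of $e$ for which $s_e$ has nonzero coefficient. The next lemma is due to Yagi and Yoshinaga \cite{YY}.

\begin{lemma}\label{sg}
The support of a sign function $y$ is either a single element or a set of at least three elements of one line.
\end{lemma}

\begin{proof}
Crossing $H_e$ shows that every coefficient of $y$ is $0$ or $\pm1$. Suppose that some line contains exactly two elements $e,f$ of the support. Near a generic point of $H_e\cap H_f$, all four values of $(s_e,s_f)$ occur while the rest of $y$ is constant, so $y$ takes three values. Hence there is no such line, and the result follows from the Sylvester-Gallai theorem.
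\end{proof}

We will use the following observation twice. If $y\neq\pm y'$ are sign functions, then $y\pm y'$ is nonzero and vanishes somewhere, so it is not a multiple of any $s_e$.

\begin{lemma}\label{four}
Let $y_1,\ldots,y_4$ be pairwise nonproportional sign functions with sum zero, one of which is $\pm s_e$. Then all four lie in $U_L$ for a single line $L$.
\end{lemma}

\begin{proof}
The four supports cannot all be singletons. Suppose that the support of $y_1$ has at least three elements, and let $L$ be the line containing it. A support that is not contained in $L$ meets $L$ in at most one element.

Every element of the support of $y_1$ lies in another support. If $y_1$ were the only function supported in $L$, then all three of the other supports would meet $L$. One of them is $\set e$, which would then be contained in $L$.

Suppose that exactly two functions, say $y_1$ and $y_2$, are supported in $L$. The support of $y_1+y_2=-y_3-y_4$ has at least two elements. So the supports of $y_3$ and $y_4$ meet $L$ in different elements and coincide outside $L$. By Lemma \ref{sg} they share at least two elements outside $L$, so they lie on one line. That line meets $L$ twice, which is impossible.

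Thus at least three of the functions are supported in $L$, and then so is the fourth.
\end{proof}

For the rest of this section, $\B$ is a second arrangement, with index set $E'$, forms $\beta_f$ and sign functions $s'_f$. We assume that its chambers have been identified with those of $\A$ in such a way that $U_\A=U_\B$. The two antipodal maps then agree, since $U_\A$ consists of odd functions and separates chambers.

Call $e\in E$ \textbf{common} if $s_e=\pm s'_f$ for some $f\in E'$. In this case we identify $e$ with $f$ and choose the sign of $\beta_f$ so that $s_e=s'_e$. Let $E_0$ be the set of common elements. Call a long line $L$ of $\A$ \textbf{common} if $U_L=U_{L'}$ for a line $L'$ of $\B$.

\begin{prop}\label{common}
Every element of $E\setminus E_0$ lies on exactly one common line. The same holds for $E'\setminus E_0$.
\end{prop}

\begin{proof}
We first show that if $L'$ is a long line of $\B$ and $s_e\in U_{L'}$, then $U_{L'}\subseteq U_L$ for a line $L$ of $\A$.

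Let $y\neq\pm y'$ be sign functions in $U_{L'}$, regarded as functions on the antipodal pairs of sectors of $L'$. After possibly negating $y'$, they differ on a set of at least two pairs. Split this set into two nonempty parts, and negate $y$ on each part in turn. We get sign functions $y'',y'''\in U_{L'}$ such that
\begin{equation}\label{relation}
y+y'=y''+y''',
\end{equation}
and the four functions are pairwise nonproportional.

Taking $y=s_e$ and applying Lemma \ref{four}, we see that every sign function in $U_{L'}$ lies in $U_L$ for some line $L$ of $\A$ through $e$. The images of these spaces $U_L$ in $U_\A/\K s_e$ are independent. Suppose that $y,y'\neq\pm s_e$ belonged to different lines through $e$. Then \eqref{relation} would force $y''$ or $y'''$ to be congruent to $y$ modulo $s_e$, contrary to the observation above. So one line serves for all sign functions in $U_{L'}$, and these span $U_{L'}$.

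Now let $e\notin E_0$. By Lemma \ref{sg} for $\B$, we have $s_e\in U_{L'}$ for a long line $L'$, and hence $U_{L'}\subseteq U_L$. The line $L$ is long, and $U_L$ contains some $s'_f$. By symmetry $U_L\subseteq U_{L''}$ for a line $L''$ of $\B$, which must be $L'$. So $L$ is a common line through $e$.

If $e$ lies on two common lines, then $s_e$ spans the intersection of their subspaces. That intersection is also spanned by some $s'_f$, so $e$ is common. The statement for $E'$ follows by symmetry.
\end{proof}

Fix a common line $L$, corresponding to the line $L'$ of $\B$. The two lines have the same sectors, as subsets of $\Ch(\A)$, but the cyclic orders may differ. A \textbf{window} is the set $J$ of sectors on which the $s_v$, for $v\in L\cap E_0$, take prescribed values. We only consider nonempty windows. Each of $\A$ and $\B$ orders $J$, and an interval is a set of sectors that is connected in the given order. There are three cases.
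\begin{itemize}
\item[(W0)] If $L\cap E_0=\varnothing$, then $J$ is the set of all sectors, and both orders are cyclic. No subset is a half circle in both orders.
\item[(W1)] If $\abs{L\cap E_0}=1$, then $J$ is a half circle, and both orders are linear. No nonempty proper subset of $J$ is an end segment (initial or final) in both orders.
\item[(W2)] If $\abs{L\cap E_0}\geq2$, then $J=\set{s_a=s_b=1}$, where $a$ and $b$ are signed common elements defining the walls of $J$. Both orders are linear, and we let both begin at the wall $a=0$. No nonempty proper subset of $J$ is initial in both orders, or final in both orders.
\end{itemize}
In each case, a subset of the excluded kind would define a hyperplane crossing $J$ in each arrangement, and these two hyperplanes would have the same sign function up to sign. This is impossible, since no common hyperplane crosses $J$.

The \textbf{state} of a chamber is its sign vector on $E\setminus(L\setminus E_0)$. By Proposition \ref{common}, the corresponding functions $s_e$ span the same space as the $s_v$, $v\in E_0$, together with the subspaces of the common lines other than $L$. The partition of the chambers into states is therefore the same for $\A$ and for $\B$. A chamber is determined by its state $z$ and its sector. The state determines a window $J$, and we let $I(z)\subseteq J$ be the set of sectors that occur with $z$.

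The points of $V$ with state $z$ form an open convex cone $D_z$. Let $\Sigma_z$ be its image in the plane $V/\bigcap_{e\in L}H_e$. Then $I(z)$ consists of the sectors that meet $\Sigma_z$, so it is an interval in the $\A$-order. By symmetry, it is also an interval in the $\B$-order.

\begin{lemma}\label{chain}
Let $\sigma$ span an extreme ray of the cone of linear forms on the plane that are nonnegative on $\Sigma_z$. Then the sectors of $J$ that meet $\set{\sigma>0}$ form an interval in the $\B$-order.
\end{lemma}

\begin{proof}
Let $\Lambda$ be the cone generated by the forms $z_e\alpha_e$, $e\notin L\setminus E_0$, and let $V_L^*$ be the span of the forms indexed by $L$. The cone in the statement is $\Lambda\cap V_L^*$. Consider the face of $\Lambda$ that contains $\sigma$ in its relative interior, and let $F$ index the generators in this face. Since $\sigma$ is extreme, the span of the face meets $V_L^*$ only in $\R\sigma$. By duality, the open cone $\set{z_e\alpha_e>0\text{ for }e\in F}$ maps onto the half plane $\set{\sigma>0}$.

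Let $D$ be the part of this open cone on which the forms indexed by $L\cap E_0$ have the signs given by $z$. The sectors that meet the image of $D$ are exactly those in the statement. They are the union of the sets $I(z')$ with $D_{z'}\subseteq D$.

Since $D$ is convex, any two such cones $D_{z'}$ are joined by a chain in which consecutive cones share a facet meeting $D$. Such a facet spans a hyperplane that is not indexed by $L$. A generic point of the facet therefore lies in a sector, and this sector occurs with both states. Our set is thus a connected union of $\B$-intervals, so it is a $\B$-interval.
\end{proof}

\begin{prop}\label{windows}
In cases (W0) and (W1), we have $I(z)=J$. In case (W2), the sectors that precede $I(z)$ in either order are exactly those that follow it in the other order.
\end{prop}

\begin{proof}
In case (W0), suppose that $\Sigma_z$ is not the whole plane, and choose $\sigma$ as in Lemma \ref{chain}. The sectors meeting $\set{\sigma>0}$ form an interval in both cyclic orders, of size $\abs L$ or $\abs L+1$. An interval of size $\abs L$ is a half circle. An interval of size $\abs L+1$ contains exactly one antipodal pair, namely its two ends, and removing one of them leaves a half circle. Either way we obtain a half circle for both orders, which is a contradiction.

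In the other two cases, let $I^-$ and $I^+$ be the parts of $J$ before and after $I(z)$ in the $\A$-order. The set $J\setminus I^+$ is a $\B$-interval. This is clear if $I^+$ is empty, and otherwise it follows from Lemma \ref{chain}, with $\sigma$ vanishing on the later boundary ray of $\Sigma_z$. Likewise $J\setminus I^-$ is a $\B$-interval.

We claim that $I^-$ and $I^+$ are, in some order, the parts of $J$ before and after $I(z)$ in the $\B$-order. If both are nonempty, then $J\setminus I^+$ and $J\setminus I^-$ are proper $\B$-intervals that cover $J$ and intersect in $I(z)$. One is therefore initial and the other is final, and the claim follows. If both parts for the $\B$-order are nonempty, we use the same argument with $\A$ and $\B$ interchanged. Otherwise each order has one empty part and one part equal to $J\setminus I(z)$, and the claim is clear.

The proposition now follows from the exclusions in (W1) and (W2).
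\end{proof}

\begin{prop}\label{normal}
After relabeling the hyperplanes of $\B$ by $E$ and changing the signs of some forms, there are data $E=E_0\sqcup N$, $\alpha_e=\lambda_ea_e-\mu_eb_e$ as in Definition \ref{reversal} such that
\[ \Ch(\B)=\rho(\Ch(\A)),\qquad\text{and}\qquad\beta_e=\lambda'_ea'_e-\mu'_eb'_e\quad\text{for }e\in N. \]
Here $\lambda'_e,\mu'_e>0$, and $a'_e,b'_e$ are the signed forms of $\B$ corresponding to $a_e,b_e$.
\end{prop}

\begin{proof}
For each common line $L$ we choose a permutation $\pi_L$ of its sectors that preserves every window and commutes with the antipodal map. In cases (W0) and (W1), let $\pi_L$ carry the cyclic order of $\A$ to that of $\B$. In case (W2), number the sectors of a window $J$ by $0,\ldots,m$ in each order. Let $\pi_L$ send the sector in $\A$-position $i$ to the sector in $\B$-position $m-i$.

By Proposition \ref{windows}, $\pi_L$ preserves every set $I(z)$. Hence $(z,c)\mapsto(z,\pi_L(c))$ is a permutation of the chambers. It does not change the signs of common elements or the sectors of other common lines. Let $\pi$ be the product of these permutations over all common lines. Then $\Ch(\B)$ is the set of sign vectors of the functions $s'_f\circ\pi$, which we now compute.

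For $v\in E_0$ we have $s'_v\circ\pi=s_v$. On a line of type (W0) or (W1), the functions $s'_f\circ\pi$ are the functions $s_e$, up to order and sign. We relabel accordingly and add the elements of these lines to $E_0$.

Each remaining hyperplane crosses one antipodal pair of windows of type (W2). Let $J=\set{s_a=s_b=1}$ be such a window. The hyperplanes of $\A$ that cross it can be numbered $e_1,\ldots,e_m$ and oriented so that $\alpha_{e_j}=\lambda a-\mu b$, with $\lambda,\mu>0$, is positive exactly on the positions $i\geq j$ of $J$. Number and orient the hyperplanes $f_1,\ldots,f_m$ of $\B$ in the same way. On $\pm J$ we then have $s'_{f_{m+1-j}}\circ\pi=-s_{e_j}$. Everywhere else $s_a=-s_b$, and both $s'_{f_{m+1-j}}\circ\pi$ and $s_{e_j}$ are equal to $s_a$. Thus
\[ s'_{f_{m+1-j}}\circ\pi=-s_as_bs_{e_j}, \]
and we give $f_{m+1-j}$ the label $e_j$.
\end{proof}

\section{Main Results}

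It remains to see that the data we have just produced are admissible.

\begin{prop}\label{nomixed}
The data of Proposition \ref{normal} have no mixed cycle.
\end{prop}

\begin{proof}
Suppose that there is one, and choose it with $m$ as small as possible.

We first show that no $\theta\in Q$ has coefficients of opposite signs in two of the $q_i$. Let $c_i$ be the coefficient of $\theta$ in $q_i$. If both signs occur, we can choose $j\neq i$ such that $c_jc_i<0$ and $c_{j+1}=\cdots=c_{i-1}=0$, with indices read cyclically. Solving the equation for $b_j$ for $\theta$ and substituting in the equation for $b_i$, we get
\[ b_i\equiv-\frac{c_i\nu_j}{c_j}\,a_{j+1}+\nu_ia_{i+1}+\frac{c_i}{c_j}\,b_j\pmod{\spn(Q\setminus\theta)}. \]
The coefficient of $a_{j+1}$ is positive. The forms $a_{j+1},\ldots,a_i$ and the elements of $\widetilde Q=(Q\setminus\theta)\cup\set{a_{i+1},b_j}$ are independent, because $c_j\neq0$. So the arcs numbered $j+1,\ldots,i$ form a shorter mixed cycle with $\widetilde Q$, which is a contradiction.

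Changing the signs of some elements of $Q$, we may therefore assume that every $q_i$ is a nonnegative combination of $Q$. For each arc, choose a corresponding edge, and write its signed form in $\A$ as $\gamma_i=\lambda_ia_i-\mu_ib_i$. The equations of the mixed cycle can also be written as $a_{i+1}=\nu_i^{-1}b_i-\nu_i^{-1}q_i$. Hence we may reverse the cycle, interchanging the $a_i$ with the $b_i$ and negating $Q$. After doing this if necessary, and then renumbering cyclically, we have
\[ \prod_i\lambda_i\leq\prod_i\mu_i\nu_i\qquad\text{and}\qquad q_m\neq0. \]

There is no point of $V$ at which all of the $a_i$, $b_i$, $\gamma_i$ and all elements of $Q$ are positive. Indeed, at such a point we would have $\lambda_ia_i>\mu_ib_i\geq\mu_i\nu_ia_{i+1}$ for every $i$, and multiplying these gives a contradiction. Let primes denote the corresponding forms of $\B$. Since $\Ch(\B)=\rho(\Ch(\A))$, there is no point at which the $a'_i$, the $b'_i$ and the elements of $Q'$ are positive and every $\gamma'_i=\lambda'_ia'_i-\mu'_ib'_i$ is negative.

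On the other hand, $\A$ and $\B$ have the same oriented matroid on $E_0$, because $\rho$ fixes those coordinates. So the $a'_i$ and $Q'$ are independent, and $b'_i=\nu'_ia'_{i+1}+q'_i$, where $\nu'_i>0$, each $q'_i$ is a nonnegative combination of $Q'$, and $q'_m\neq0$. Choose a point at which every element of $Q'$ equals $1$ and $a'_i=t^{m+1-i}$ for $1\leq i\leq m$, where $t>0$. Every $b'_i$ is positive there, and $b'_i/a'_i\to\infty$ as $t\to0$. For small $t$ every $\gamma'_i$ is negative, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Assume (a). By Proposition \ref{pres} and Theorem \ref{lift}, we may identify the chambers of $\A$ and $\B$ so that $U_\A=U_\B$. Proposition \ref{normal} gives data with $\Ch(\B)=\rho(\Ch(\A))$. These data are admissible by Propositions \ref{nomixed} and \ref{admissible}, and then $\Ch(\B)=\Ch(\A^\dagger)$ by Proposition \ref{invariance}. This proves (c).

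Condition (c) implies (b) and (d), by Proposition \ref{invariance} and Lemma \ref{pl}. Clearly (d) implies (e) and (e) implies (a). Finally, (b) implies (a) by Proposition \ref{pres}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{maincor}]
By Theorem \ref{main}, $\B$ has the oriented matroid of a reversal $\A^\dagger$. Part (a) follows from Proposition \ref{admissible}, and part (b) is the case $k=2$ of Theorem \ref{main}(d).

For (c), consider the edges $\lambda a-\mu b$ belonging to a given arc $(a,b)$. The reversal inverts the ratios $\mu/\lambda$. Relabel these edges in $\A^\dagger$ so that their ratios come in the same order as in $\A$, and do this for every arc. We compare the signs of determinants as in the proof of Proposition \ref{admissible}.

For a forest, the sign depends only on the arcs. A cycle of length at least three has dependent vertices, since $\A$ has no polygon, so \eqref{cycle} vanishes for both arrangements. For a cycle of length two, the sign of the first factor in \eqref{cycle} depends only on the two arcs and, if these are the same arc, on the order of the two ratios. By induction on the number of edges, all determinants have the same sign for $\A$ as for the relabeled $\A^\dagger$.
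\end{proof}

\begin{rem}
Condition (c) of Theorem \ref{main} does not involve $\K$, so the other conditions do not depend on it either. Characteristic $2$ has to be excluded, since there the graded Varchenko-Gelfand ring, defined using Heaviside functions, is the Orlik-Solomon algebra.
\end{rem}

\section{Oriented Matroids}\label{oms}

A simple oriented matroid has a filtered ring of functions on its set of topes \cite{GR}. The associated graded ring is Cordovil's algebra, which has the presentation and basis of Proposition \ref{pres} \cite{Co,Mo,DPW}.

\begin{thm}
If two simple oriented matroids have isomorphic Cordovil algebras over $\K$, then their filtered Varchenko-Gelfand rings are isomorphic.
\end{thm}

\begin{proof}
Section \ref{lifting} uses the presentation, the NBC basis, the symmetry of the set of chambers under negation, and the fact that a vector in $\set{\pm1}^E$ is a chamber exactly when it agrees with no signed circuit. The last two statements hold for the topes of an oriented matroid \cite{BLSWZ}, and the independence of the $s_e$ follows from the NBC basis. The proof of Theorem \ref{lift} therefore applies unchanged.
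\end{proof}

We have proved the classification by reversals only for arrangements. Realizability was used in Lemma \ref{chain}, in Section \ref{reversals}, and in Proposition \ref{nomixed}.

\begin{question}
Are two simple oriented matroids with isomorphic Cordovil algebras always related by an involution $\rho$ whose data have no mixed cycle? For arrangements, can the factor $\R^n$ be removed from Theorem \ref{main}(d)?
\end{question}

\section{Examples}

Our first example shows that $M_3$ cannot be replaced by $M_2$ in Theorem \ref{main}.

\begin{example}
Consider the arrangements in $\R^4$ defined by
\[ x_1x_2x_3x_4(x_1-x_2)(x_1-x_3)\qquad\text{and}\qquad x_1x_2x_3x_4(x_1-x_2)(x_3-x_4). \]
Both complexified complements are isomorphic to $(\C^\times)^2\times(\C\setminus\set{0,1})^2$; this is an instance of the construction in \cite{EF}. The first matroid has a coloop and the second does not. By Corollary \ref{maincor}(a), the two spaces $M_3$ have different rational cohomology rings.
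\end{example}

\begin{example}
The pairs of real arrangements in \cite{AGV} have isomorphic intersection lattices and different fundamental groups. By Corollary \ref{maincor}(b), the two members of such a pair, taken as central arrangements, have different graded Varchenko-Gelfand rings.
\end{example}

Finally, we give a reversal that changes the oriented matroid and does not come from inverting coordinates.

\begin{example}\label{ten}
Let $\A$ be the arrangement of ten planes in $\R^3$ in which $E_0$ indexes $x$, $y$, $z$ and $p=x+y+z$, and $N$ indexes
\[ x-2y,\qquad y-2z,\quad y-3z,\qquad z-2x,\quad z-3x,\quad z-4x. \]
Up to cyclic symmetry, the only determinants of forests with more than one nonzero term are
\[ \det(x-ty,\,z,\,p)=-1-t\qquad\text{and}\qquad\det(x-ty,\,y-t'z,\,p)=1+t'+tt'. \]
In each of these all terms have the same sign. Together with \eqref{cycle}, this shows that the data are admissible. The reversal $\A^\dagger$ replaces the six forms above by
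\[ 2x-y,\qquad 2y-z,\quad 3y-z,\qquad 2z-x,\quad 3z-x,\quad 4z-x. \]

Each arrangement has exactly three long lines, of sizes $3$, $4$ and $5$. An isomorphism of oriented matroids would therefore fix each of $x$, $y$, $z$ and $p$ up to sign. Because $p=x+y+z$, the four signs would agree, and we may take them to be positive. The form $x-2y$ is positive when $x>0>y$, so it would be sent to $2x-y$ with a positive sign, and similarly for the other edges. Now all ten forms of $\A^\dagger$ are positive at $(1,1,1)$. The ten forms of $\A$ are never all positive, since this would give $x>2y>4z>8x>0$. So the oriented matroids are not isomorphic.

By Theorem \ref{main}, $\A$ and $\A^\dagger$ nevertheless have isomorphic filtered Varchenko-Gelfand rings, and $M_k(\A)\simeq M_k(\A^\dagger)$ for every $k$. Since $p$ lies on no long line, there is no choice of coordinates among the forms of $\A$ in which every form involves at most two variables.
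\end{example}

\end{document}
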